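\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newcommand{\bs}{\boldsymbol}
\newcommand{\E}{{\rm E}}
\newcommand{\R}{\mathbb R}
\newcommand{\bPhi}{\bar\Phi}
\newcommand{\Cor}{C^{\rm or}}

\begin{document}

\title{Selective coverage, finite width and oracle adaptation for exceptional groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
When a group is reported because it had the largest sample mean, it is natural to ask for a confidence interval whose coverage holds conditionally on that selection. In the unrestricted normal means model, every such interval has infinite expected width. We show that this obstruction disappears unless one competing group can lie arbitrarily far above all the others. If the competitors' means are a sample from an arbitrary unknown distribution, a comparison of the winner to a later runner-up gives finite-sample selective coverage for every value of the winner's mean, with finite expected width as soon as there are two competitors. The same holds for fixed means, given any bound on the gap between the two best competitors. We then determine when the data can substitute for an oracle that knows the competitors' means. Consider $p\to\infty$ fixed means with sub-Gaussian spread $v$, in units of the sampling variance, and selection events that are at most polynomially rare. An empirical Bayes interval reproduces the oracle interval if $v<1/3$, and no procedure does so if $v>1/3$. The oracle's width can be matched up to a constant if $v<1$, while a factor of order $\sqrt{\log p}$ must be lost if $v>1$.
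\end{abstract}

\section{Introduction}

Studies that compare many treatments, schools or hospitals usually single out the group with the best observed outcome. That outcome overstates the group's mean, and a standard interval centered on it undercovers (Dawid, 1994). One remedy is to control coverage marginally, on average over which group is selected, as do the hybrid interval of Andrews et al.\ (2024) and the adaptive intervals of Zrnic and Fithian (2024) and Shi and Barber (2026). But a marginal guarantee promises little to a group that is seldom selected. When a weak group wins by luck, the interval may nearly always miss its mean. Such a group needs selective coverage, that is, coverage conditional on its having won.

Selective coverage is available but expensive. Following Lee et al.\ (2016), Andrews et al.\ (2024) obtain it by conditioning further on the outcome of the runner-up. Intervals of this kind have infinite expected width (Kivaranovic and Leeb, 2021). Hoff and Tokdar (2025) showed that the same is true of every procedure with exact selective coverage, and Qu et al.\ (2026, Proposition 1) extended this to every procedure whose selective coverage is at least nominal. Finite width has been recovered by changing the experiment, either by randomizing the selection (Bakshi et al., 2026) or by recording additional measurements (Qu et al., 2026).

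Hoff and Tokdar (2025) proposed another route. An oracle that knew the means of the competing groups would have no need to condition on the runner-up, and with many groups one may hope to imitate the oracle by empirical Bayes methods. Their simulations were encouraging when the means were tightly clustered and less so otherwise, but their intervals have no coverage guarantee. Two questions remain. Can similarity among the competitors provide selective coverage and finite width together? And when can the oracle be matched?

In this article we answer both questions, under two descriptions of the $p$ competitors:
\begin{description}
\item{Fixed effects:} their means are unknown constants $\eta_1,\ldots,\eta_p$;
\item{Random effects:} their means are independent draws from an unknown distribution $G$.
\end{description}
In both, the mean $\theta$ of the selected group is an arbitrary constant that need not resemble the others.

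In Section 2 we prove a sharp finite-sample inequality for the comparison of the winner to the $k$th best competitor. Under random effects it yields selective coverage for all $(G,\theta)$, and finite expected width whenever $p\ge2$. Under fixed effects it does the same once the interval is lengthened by a bound on the gap between the two largest $\eta_j$. In Section 3 we bound the width of this interval by a multiple of the oracle's. In Section 4 we let $p$ grow in the fixed-effects model and find two thresholds for the spread of the means. Below the first the oracle can be reproduced, between the two its width can be matched up to a constant, and above the second it cannot be matched at all. A discussion follows in Section 5.

\section{Selective coverage from the runners-up}

\subsection{Fixed and random competitors}

Let $Y\sim N(\theta,1)$ be the outcome of the group of interest. Let $X_1,\ldots,X_p$ be the outcomes of its competitors, independent of $Y$ and of one another, with positive and continuously differentiable distribution functions $F_1,\ldots,F_p$. Under fixed effects $F_j(x)=\Phi(x-\eta_j)$, and under random effects $F_j(x)=\int\Phi(x-\eta)\,G(d\eta)$.

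Inference is made on the event $\bs X\prec Y$ that $Y$ exceeds every $X_j$. Throughout, $\Pr$ and $\E$ are conditional on this event. Write $H(y)=\sum_j\log F_j(y)$, so that $e^{H(y)}$ is the probability that an outcome of $y$ wins. The selective density of $Y$ is
\begin{equation}\label{eq:pi}
\pi_\theta(y)=\phi(y-\theta)\,e^{H(y)}/c,
\end{equation}
where $c$ is the probability of selection. Given $Y=y$, the $X_j$ are independent with distribution functions $F_j(x)/F_j(y)$, $x\le y$.

A confidence procedure is a set $C=C(\bs X,Y)$ with jointly measurable membership, and its width $|C|$ is its Lebesgue measure. Its selective coverage is $\Pr(\theta\in C)$. We fix $\alpha\in(0,1/2]$ and put $z_\alpha=\Phi^{-1}(1-\alpha/2)$.

The random-effects model treats $\theta$ as fixed and the other means as random, in the terminology of Yekutieli (2012). It also describes inference on a winner when all $p+1$ means are drawn from $G$. In that case selective coverage for all $\theta$ is coverage conditional on both the identity and the true mean of the winner, the analogue of the group-specific guarantee of Yu and Hoff (2018).

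We write $X_{[1]}\ge\cdots\ge X_{[p]}$ for ordered values and $D_k=Y-X_{[k]}$ for the winner's margins. Let $\bPhi=1-\Phi$ and $\lambda=\phi/\bPhi$. We use the standard facts that $\lambda(u)>u$ and $0<\lambda'(u)<1$. The letter $K$ denotes a positive constant whose value may change between appearances.

\subsection{A bound for later runners-up}

For $1\le k\le p$ define
\begin{equation}\label{eq:T}
T_k(\theta)=\log\frac{\bPhi(X_{[k]}-\theta)}{\bPhi(Y-\theta)}=\int_{X_{[k]}}^Y\lambda(u-\theta)\,du,
\end{equation}
which decreases continuously from $\infty$ to $0$ as $\theta$ increases. Given $\bs X$, the statistic $T_1(\theta)$ is standard exponential. This is the pivot of Andrews et al.\ (2024), in the $p$-value form of Sood (2024). For $k\ge2$ the distribution of $T_k(\theta)$ depends on the competitors. We show that it has a universal upper bound, provided that no competitor dominates the others.

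To measure domination, let $h_j=F_j'/F_j$. For an integer $1\le m\le p$, let $\kappa(y)$ be the largest $\kappa\ge0$ with $\sum_j\min\{h_j(y),\kappa\}\ge m\kappa$, and put
\[
\Delta_m=\sup_y\sum_j\{h_j(y)-\kappa(y)\}_+ .
\]
This is the amount that must be trimmed from the $h_j$ so that none holds more than a share $1/m$ of their total. In particular,
\begin{equation}\label{eq:Delta2}
\Delta_1=0,\qquad \Delta_2=\sup_y\Big\{h_{[1]}(y)-\sum_{j\ge2}h_{[j]}(y)\Big\}_+ .
\end{equation}
Because $\kappa\ge h_{[m]}$, we have $\Delta_m=0$ whenever the $F_j$ are identical. Under fixed effects $h_j(y)=\lambda(\eta_j-y)$, and so $\Delta_m\le\sum_{j<m}(\eta_{[j]}-\eta_{[m]})$. Finally, define
\[
B_{k,m}(r)=\text{the probability that a binomial}(m,1-r^{1/m})\text{ variable is less than }k.
\]

\begin{theorem}\label{thm:bound}
Let $1\le k\le m\le p$ and $\Delta_m\le\Delta<\infty$. For every $\theta\in\R$ and $t>0$,
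\[
\Pr\{T_k(\theta+\Delta)>t\}\le B_{k,m}(e^{-t}).
\]
\end{theorem}

\begin{proof}
Put $\theta'=\theta+\Delta$ and $w(y)=e^{H(y)-\Delta y}$, so that $\pi_\theta(y)$ is proportional to $\phi(y-\theta')w(y)$. On the half line $I=\{y:e^t\bPhi(y-\theta')<1\}$, define $x(y)<y$ by
\[
\bPhi(x(y)-\theta')=e^t\,\bPhi(y-\theta').
\]
Then $T_k(\theta')>t$ exactly when $Y\in I$ and $X_{[k]}<x(Y)$. The map $y\mapsto x(y)$ takes $I$ onto $\R$, and $\phi(y-\theta')\,dy=e^{-t}\phi(x-\theta')\,dx$. Therefore
\begin{equation}\label{eq:shift}
\E\Big[\frac{w(x(Y))}{w(Y)};\,Y\in I\Big]
=\frac{\int_I\phi(y-\theta')\,w(x(y))\,dy}{\int\phi(y-\theta')\,w(y)\,dy}=e^{-t}.
\end{equation}

For $y\in I$ and $x=x(y)$, let $s_j=\int_x^y\min\{h_j(u),\kappa(u)\}\,du$ and $s=\sum_js_j$. The definitions of $\kappa$ and $\Delta_m$ give
\[
s_j\le s/m,\qquad s\ge H(y)-H(x)-\Delta(y-x)=\log\{w(y)/w(x)\}.
\]
Set $R(y)=e^{-s}$ on $I$ and $R(y)=0$ elsewhere. By (\ref{eq:shift}), $\E[R(Y)]\le e^{-t}$.

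Given $Y=y\in I$, the events $\{X_j\ge x\}$ are independent with probabilities at least $1-e^{-s_j}$. By Lemma \ref{lem:binom}(i) in Appendix A, fewer than $k$ of them occur with probability at most $B_{k,m}(R(y))$. By Lemma \ref{lem:binom}(ii), $B_{k,m}$ is increasing and concave with $B_{k,m}(0)=0$. Jensen's inequality now gives
\[
\Pr\{T_k(\theta')>t\}\le\E[B_{k,m}(R(Y))]\le B_{k,m}(e^{-t}).\qedhere
\]
\end{proof}

The theorem converts directly into an interval. Let $t_*$ solve $B_{k,m}(e^{-t_*})=\alpha/2$, and define
\[
C_{k,m,\Delta}=[\theta_l-\Delta,\ \theta_u],\qquad T_k(\theta_l)=t_*,\qquad T_1(\theta_u)=-\log(1-\alpha/2).
\]
The interval lies above $\theta$ with probability at most $\alpha/2$ by Theorem \ref{thm:bound}. It lies below $\theta$ with probability at most $\alpha/2$ because $T_1(\theta)$ is exponential.

\begin{corollary}\label{cor:cover}
The interval $C_{k,m,\Delta}$ has selective coverage at least $1-\alpha$ for every $\theta$ whenever $\Delta\ge\Delta_m$. In particular:
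\begin{enumerate}
\item[(a)] under random effects, $C_{k,p,0}$ has this coverage for every $G$;
\item[(b)] under fixed effects, $C_{2,2,\Delta}$ has this coverage whenever $\eta_{[1]}-\eta_{[2]}\le\Delta$.
\end{enumerate}
\end{corollary}

The case $k=1$, $\Delta=0$ is the conditional interval of Andrews et al.\ (2024). For $\alpha=.05$ it has $t_*=3.69$, while for $k=2$ the value of $t_*$ falls from $8.75$ at $m=2$ to $5.57$ as $m\to\infty$. Part (a) uses only that the $F_j$ are identical, so the competitors' errors may be non-normal with unknown variance. The interval can be empty. Replacing $\theta_u$ by $Y+z_\alpha$ prevents this and affects none of our bounds.

\subsection{Expected widths}

Since $T_1(\theta)\le-\log\bPhi(Y-\theta)$, we have $\theta_u\le Y+z_\alpha$. For $0<\delta\le D_k$, equation (\ref{eq:T}) and $\lambda(u)>u$ give $t_*\ge\delta(Y-\theta_l-\delta/2)$. Taking $\delta=\min(D_k,\sqrt{2t_*})$ yields
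\begin{equation}\label{eq:width}
|C_{k,m,\Delta}|\le\Delta+z_\alpha+\sqrt{2t_*}+t_*/D_k .
\end{equation}
The conditional interval is wide whenever one competitor nearly ties the winner. For $C_{k,m,\Delta}$ to be wide, $k$ of them must do so. Qu et al.\ (2026) also exploit the integrability of $1/D_2$, in a setting where an auxiliary measurement removes the effect of one competitor. The next result shows that the resulting orders are the best possible.

\begin{theorem}\label{thm:width}
\begin{enumerate}
\item[(a)] In either model, $\Pr(|C_{k,m,\Delta}|>w)=O(w^{-k})$ as $w\to\infty$. The expected width is finite if $k\ge2$.
\item[(b)] Under random effects, any procedure with selective coverage at least $1-\alpha$ for all $(G,\theta)$ has $\liminf_{w\to\infty}w^p\Pr(|C|>w)>0$ at every $(G,\theta)$. Hence such coverage is compatible with finite expected width if and only if $p\ge2$.
\item[(c)] Under fixed effects with $p\ge2$, consider the procedures with selective coverage at least $1-\alpha$ whenever $\eta_{[1]}-\eta_{[2]}\le\Delta$. At any given $(\bs\eta,\theta)$, their smallest expected width is of exact order $\log\Delta$ as $\Delta\to\infty$.
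\end{enumerate}
\end{theorem}

\begin{proof}
(a) The competitors' densities are bounded by one, so $\Pr(D_k<u)\le\binom pk u^k/c$. Now use (\ref{eq:width}).

(b) The selective law under $G$ dominates a positive multiple of the selective law under the normalized restriction of $G$ to any bounded set of positive mass. We may therefore assume that $G$ has bounded support.

Let $f$ be the competitors' density. For $\ell>0$, replace $\theta$ by $\theta-\ell$, and replace $f(x)$ by the density proportional to $e^{\ell x/p}f(x)$, which is again a mixture of unit-variance normals. The new selective law $P_\ell$ has density $e^{-\ell S}/Z(\ell)$ with respect to the old one, where $S=p^{-1}\sum_j(Y-X_j)>0$. By bounded convergence,
\[
Z(\ell)=\frac1c\int\phi(y-\theta)\Big\{\int_0^\infty e^{-\ell u/p}f(y-u)\,du\Big\}^p dy\ \sim\ K\ell^{-p}.
\]
Coverage under $P_\ell$ says that $\E[e^{-\ell S};\,\theta-\ell\in C]\ge(1-\alpha)Z(\ell)$. Integrating over $\ell\in[w,2w]$ gives, for any $\epsilon>0$,
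\[
(1-\alpha)\,wZ(2w)\le\E[\min(|C|,w)\,e^{-wS}]\le\epsilon wZ(w)+w\Pr(|C|>\epsilon w).
\]
Choosing $\epsilon<(1-\alpha)2^{-p}$ proves the bound.

(c) Suppose that $\eta_1$ is the largest mean. Raising $\eta_1$ by $\ell$ and lowering $\theta$ by $\ell$ multiplies the selective law by $e^{-\ell(Y-X_1)}/Z(\ell)$, where now $Z(\ell)\sim K/\ell$. Thus $\Pr(\theta-\ell\in C)\ge(1-\alpha)Z(\ell)$ for $0<\ell\le\Delta-(\eta_{[1]}-\eta_{[2]})$. Integrating over $\ell$ gives the lower bound.

For the upper bound, intersect $C_{1,1,0}$ and $C_{2,2,\Delta}$, each computed with $\alpha/2$ in place of $\alpha$. By (\ref{eq:width}) the width is at most $K\{1+1/D_2+\min(\Delta,1/D_1)\}$. By the bound in (a), this has expectation $O(\log\Delta)$.
\end{proof}

The lower bounds combine the identity of Ghosh (1961) and Pratt (1961) with the shift of means used by Hoff and Tokdar (2025) and Qu et al.\ (2026). The laws $P_\ell$ also show that Theorem \ref{thm:bound} is sharp under random effects. As $\ell\to\infty$, the variables $\ell(Y-X_j)/p$ become independent standard exponentials and $T_k(\theta-\ell)=\ell D_k+o_P(1)$. The bound with $m=p$ and $\Delta=0$ is therefore attained in the limit.

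\section{Comparison to the oracle interval}

Let $\Pi(y\mid\theta)$ be the distribution function of the density (\ref{eq:pi}). The oracle interval of Hoff and Tokdar (2025) is
\[
\Cor_\alpha(y)=\{\theta:\alpha/2\le\Pi(y\mid\theta)\le1-\alpha/2\}.
\]
It has exact selective coverage, but requires knowledge of $H$. We measure the \emph{relative width} of a procedure by
\[
W(C)=\E\big[\,|C|\,/\,|\Cor_\alpha(Y)|\,\big].
\]

\begin{theorem}\label{thm:oracle}
Suppose that the $F_j$ are log-concave, as they are under fixed effects or when $G$ is log-concave. There is a constant $K_\alpha$, depending only on $\alpha$, such that for all $2\le m\le p$, $\Delta\ge0$ and $y\in\R$,
\[
\E\big[\,|C_{2,m,\Delta}|\ \big|\ Y=y\big]\le K_\alpha(1+\Delta)\,(1+|H(y)|)\,|\Cor_\alpha(y)| .
\]
Consequently,
\[
W(C_{2,m,\Delta})\le K_\alpha(1+\Delta)(1+\E|H(Y)|)\le K_\alpha(1+\Delta)\{1+\log(1/c)\}.
\]
\end{theorem}

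A proof is given in Appendix B. The factor $1+|H(y)|$ is large only if the winning outcome would almost never win against a fresh set of competitors. We will see that $\E|H(Y)|$ can stay bounded even when the selection event is very rare.

\section{The limits of adaptation via empirical Bayes}

We now return to fixed effects and let $p\to\infty$. Whether the oracle can be imitated depends on how far the largest means can stand out from the rest.

\begin{definition}
The spread $v(\bs\eta)$ is the infimum of the numbers $v>0$ such that, for some center $\mu$,
\begin{equation}\label{eq:spread}
\#\{j:|\eta_j-\mu|\ge u\}\le2p\,e^{-u^2/(2v)}\quad\text{for all }u>0.
\end{equation}
For $v>0$ and $A>1$, let $\Theta_p(v,A)$ be the set of $(\bs\eta,\theta)$ with $v(\bs\eta)\le v$ and selection probability $c\ge p^{-A}$.
\end{definition}

Equivalently, $v(\bs\eta)=\min_\mu\max_k|\bs\eta-\mu|_{[k]}^2/\{2\log(2p/k)\}$, which is continuous in $\bs\eta$. If the $\eta_j$ are equispaced quantiles of $N(0,s^2)$, the spread tends to $s^2$.

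\begin{definition}
A sequence of procedures is honest on $\Theta_p(v,A)$ if its infimum selective coverage there has limit inferior at least $1-\alpha$. It reproduces the oracle on a sequence of parameter sets if, for every $\epsilon\in(0,\alpha)$ and uniformly on those sets,
\[
\Pr\{\Cor_{\alpha+\epsilon}(Y)\subset C\subset\Cor_{\alpha-\epsilon}(Y)\}\to1 .
\]
\end{definition}

A procedure that reproduces the oracle has selective coverage tending uniformly to $1-\alpha$. Our candidate plugs an estimate of $\bs\eta$ into the oracle interval, as Hoff and Tokdar (2025) proposed, but the estimate is chosen to fit the upper tail of the data. Put
\[
N(z)=\#\{j:X_j>z\},\qquad M_{\bs\eta}(z)=\sum_j\bPhi(z-\eta_j),\qquad r(n)=\sqrt{n+1}\,\log(n+e),
\]
and let $d(\bs\eta)=\sup_z|N(z)-M_{\bs\eta}(z)|/r(N(z))$. Among vectors with spread less than $1/3$, let $\hat{\bs\eta}$ minimize
\begin{equation}\label{eq:crit}
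d(\bs\eta)+\{1/3-v(\bs\eta)\}^{-1}
\end{equation}
to within one. For measurability, take the first rational vector that does so in a fixed enumeration. Let $\hat C$ be the oracle interval computed from $\hat{\bs\eta}$. It involves neither $v$ nor $A$.

\begin{theorem}\label{thm:phase}
Fix $v>0$ and $A>1$.
\begin{enumerate}
\item[(a)] If $v<1/3$, then $\hat C$ reproduces the oracle on $\Theta_p(v,A)$.
\item[(b)] If $v>1/3$, then any procedure that reproduces the oracle at the single point $(\bs\eta,\theta)=(\bs0,0)$ has infimum selective coverage on $\Theta_p(v,A)$ tending to zero.
\item[(c)] If $v<1$, then for all large $p$ the interval $C_{2,2,1}$ has selective coverage at least $1-\alpha$ for every $\theta\in\R$ and every $\bs\eta$ with $v(\bs\eta)\le v$. Its relative width on $\Theta_p(v,A)$ is bounded by a constant that does not depend on $p$.
\item[(d)] If $v>1$, then every procedure that is honest on $\Theta_p(v,A)$ has maximum relative width there of order at least $\sqrt{\log p}$, and this order is attained.
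\end{enumerate}
\end{theorem}

See Appendix B for the proof. The thresholds have a simple explanation. Let $a=\sqrt{2\log p}$, and consider the level that one competitor is expected to exceed. Competitors whose means lie $ua$ below this level produce counts that grow like $e^{ut}$ at depth $t/a$. When $v<1$, only rates
\[
\frac{1-v}{1+v}\le u\le1
\]
can contribute. The sampling noise in the counts grows at most like $e^{t/2}$, so every contribution eventually rises above the noise if $(1-v)/(1+v)>1/2$, that is, if $v<1/3$. The upper tail can then be recovered by extrapolation, much as unseen species are counted by Good and Toulmin (1956). For $v>1/3$, a sparse cluster of strong competitors can change the oracle while remaining undetectable, as in the detection problems of Ingster (1997) and Donoho and Jin (2004). For $v>1$, a single mean can lie above the outcomes of all other competitors, and the obstruction of the unrestricted model returns.

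In terms of the shrinkage factor $\rho=v/(1+v)$, the thresholds are $\rho=1/4$ and $\rho=1/2$. The two normal designs of Hoff and Tokdar (2025) have variances $0.25$ and $1.96$, and so fall in the first and last regimes. This agrees with the better performance they observed in the first, although our lower bounds concern the worst case in a class rather than a particular design.

Under random effects the first obstruction remains, because the proof of (b) uses a random-effects alternative. The second disappears for normal $G$, whatever its variance $v$. To see this, rescale so that the competitors are standard normal. The proof of (c) then bounds $\E|H(Y)|$ as before, with $B$ replaced by $(1+v)B$ in the proof of Lemma \ref{lem:tails}(i). Thus $C_{2,p,0}$, which is valid for all $G$, has bounded relative width at any normal $G$ when $c\ge p^{-A}$.

\section{Discussion}

The impossibility results for selective coverage rest on one explanation of a narrow victory: the runner-up was vastly better than the winner, and only an extraordinary accident brought the two together. A procedure that must be valid for all fixed means has to respect that explanation. If the competitors are drawn from a common population, or if the best two are within a known distance of each other, the explanation predicts a second near tie, and its absence is evidence. Theorem \ref{thm:bound} turns this evidence into a finite-sample guarantee, without randomizing the selection or estimating the population.

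Reproducing the oracle is a stronger goal, and Theorem \ref{thm:phase} shows that it requires more than a large number of groups. It can be guaranteed only when the means vary considerably less than the sampling errors.

Several questions are left open. We have not treated the boundary values $v=1/3$ and $v=1$, and the constant in Theorem \ref{thm:oracle} is far from optimized. The proof of Theorem \ref{thm:phase}(a) gives no rate of convergence, and we have not studied the computation of $\hat{\bs\eta}$ or the particular estimators used by Hoff and Tokdar (2025). The intervals $C_{k,m,\Delta}$, by contrast, require only a beta quantile and the solution of two monotone equations.

\section*{References}
\begin{list}{}{\leftmargin=1.5em\itemindent=-1.5em\itemsep=0pt}
\item Andrews, I., Kitagawa, T. and McCloskey, A. (2024). Inference on winners. \emph{Quarterly Journal of Economics} 139, 305--358.
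\item Bakshi, S., Gao, L., Gao, Z. and Panigrahi, S. (2026). Flexible inference for winners with conditional validity. arXiv:2607.18545.
\item Dawid, A. P. (1994). Selection paradoxes of Bayesian inference. \emph{IMS Lecture Notes--Monograph Series} 24, 211--220.
\item Donoho, D. and Jin, J. (2004). Higher criticism for detecting sparse heterogeneous mixtures. \emph{Annals of Statistics} 32, 962--994.
\item Ghosh, J. K. (1961). On the relation among shortest confidence intervals of different types. \emph{Calcutta Statistical Association Bulletin} 10, 147--152.
\item Good, I. J. and Toulmin, G. H. (1956). The number of new species, and the increase in population coverage, when a sample is increased. \emph{Biometrika} 43, 45--63.
\item Hoff, P. and Tokdar, S. (2025). Selective and marginal selective inference for exceptional groups. arXiv:2509.13538.
\item Ingster, Yu.\ I. (1997). Some problems of hypothesis testing leading to infinitely divisible distributions. \emph{Mathematical Methods of Statistics} 6, 47--69.
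\item Kivaranovic, D. and Leeb, H. (2021). On the length of post-model-selection confidence intervals conditional on polyhedral constraints. \emph{Journal of the American Statistical Association} 116, 845--857.
\item Lee, J. D., Sun, D. L., Sun, Y. and Taylor, J. E. (2016). Exact post-selection inference, with application to the lasso. \emph{Annals of Statistics} 44, 907--927.
\item Pledger, G. and Proschan, F. (1971). Comparisons of order statistics and of spacings from heterogeneous distributions. In \emph{Optimizing Methods in Statistics}, 89--113. Academic Press.
\item Pratt, J. W. (1961). Length of confidence intervals. \emph{Journal of the American Statistical Association} 56, 549--567.
\item Qu, B., Barrios, E. B., Siew, E.-G. and Lee, H. C. (2026). Inference on winners with hidden risk-taking: stage records and reference data. arXiv:2612.03263.
\item Shi, K. and Barber, R. F. (2026). Adapting to effective multiplicity in the winner's curse problem. arXiv:2612.38403.
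\item Sood, A. (2024). Selective inference is easier with p-values. arXiv:2411.13764.
\item Yekutieli, D. (2012). Adjusted Bayesian inference for selected parameters. \emph{Journal of the Royal Statistical Society, Series B} 74, 515--541.
\item Yu, C. and Hoff, P. D. (2018). Adaptive multigroup confidence intervals with constant coverage. \emph{Biometrika} 105, 319--335.
\item Zrnic, T. and Fithian, W. (2024). A flexible defense against the winner's curse. arXiv:2411.18569.
\end{list}

\appendix
\section{Auxiliary results}

The first part of the following lemma is a case of the majorization result of Pledger and Proschan (1971).

\begin{lemma}\label{lem:binom}
Let $1\le k\le m$.
\begin{enumerate}
\item[(i)] Suppose that independent events have probabilities $1-e^{-s_j}$, where $s=\sum_js_j$ and $0\le s_j\le s/m$. Then fewer than $k$ of them occur with probability at most $B_{k,m}(e^{-s})$.
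\item[(ii)] The function $B_{k,m}$ is increasing and concave on $[0,1]$, and $B_{k,m}(0)=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) If two of the $s_j$ lie strictly between $0$ and $s/m$, move them apart, keeping their sum fixed, until one reaches an endpoint. The probability that neither event occurs is unchanged. The probability that both occur decreases, because $\log(1-e^{-u})$ is concave. The count therefore decreases stochastically. After finitely many steps $m$ of the $s_j$ equal $s/m$ and the rest are zero.

(ii) Differentiation gives $B_{k,m}'(r)=\binom{m-1}{k-1}(r^{-1/m}-1)^{k-1}$, which is positive and nonincreasing on $(0,1)$.
\end{proof}

In the remaining lemmas $a=\sqrt{2\log p}$ and limits are as $p\to\infty$. If $v(\bs\eta)\le v<1$ with center $\mu$, then (\ref{eq:spread}) implies
\begin{equation}\label{eq:bulk}
\#\{j:|\eta_j-\mu|<2\}\ge p/2,\qquad \eta_{[1]}\le\mu+\sqrt{2v\log(2p)} .
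\end{equation}

\begin{lemma}\label{lem:edge}
Let $0<v<1$ and $b=(1-v)/(1+v)$. Suppose that a sequence of vectors has $v(\bs\eta)\le v$, and that $M_{\bs\eta}(y_p)$ is bounded. Then every subsequence has a further subsequence along which, for every $t\in\R$, both $M_{\bs\eta}(y_p-t/a)$ and $-H(y_p-t/a)$ converge to
\[
\Lambda(t)=\int e^{ut}\,\nu(du),
\]
where $\nu$ is a finite measure on $[b,1]$.
\end{lemma}

\begin{proof}
By (\ref{eq:bulk}), $(p/2)\bPhi(y_p-\mu+2)$ is bounded, so $y_p-\mu\ge a(1-o(1))$. Put $u_j=(y_p-\eta_j)/a$. For fixed $u<1$, (\ref{eq:spread}) gives
\[
\#\{j:u_j\le u\}\le p^{1-(1-u)^2/v+o(1)}.
\]
In particular, eventually every $u_j$ exceeds $u_0=(1-\sqrt v)/2$.

Fix $t$. For $0<u'<u<1$, the groups with $u_j\in[u',u]$ contribute at most $p^{1-(1-u)^2/v-u'^2+o(1)}$ to $M_{\bs\eta}(y_p-t/a)$. The function $1-(1-u)^2/v-u^2$ is negative on $[0,b)$. Covering $[u_0,b-\epsilon]$ by finitely many short intervals, we see that the groups with $u_j\le b-\epsilon$ contribute $o(1)$, for each $\epsilon>0$. The groups with $u_j\ge1+\epsilon$ contribute at most $p^{1-(1+\epsilon)^2+o(1)}=o(1)$.

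Let $\nu$ be a weak subsequential limit of $\sum_{u_j\le2}\bPhi(au_j)\delta_{u_j}$. By the above it is supported on $[b,1]$. Since $\bPhi(au-t/a)/\bPhi(au)\to e^{ut}$ uniformly on $[u_0,2]$, the limit of $M_{\bs\eta}$ follows. Finally, $\max_j\bPhi(au_j-t/a)\to0$, so $-H$ has the same limit.
\end{proof}

\begin{lemma}\label{lem:tails}
Suppose that $H$ is concave and $-H(y_p-t/a)\to\Lambda(t)=\int e^{ut}\nu(du)$ for every $t$, where $\nu$ is a probability measure on $[b,1]$ and $b>0$. Fix $B>0$.
\begin{enumerate}
\item[(i)] There is a constant $K$, depending only on $b$ and $B$, such that eventually $\E[e^{-H(Y)/2}]\le K$ for all $\theta\ge y_p-Ba$. For these $\theta$ and each $t$,
\[
\Pr(Y<y_p-t/a)\le Ke^{-\Lambda(t)/2}+o(1).
\]
\item[(ii)] For each $t$, uniformly in $\theta\le y_p-Ba$,
\[
\Pr(Y>y_p-t/a)\le e^{\Lambda(t+2)-B}+o(1).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Choose $t_0\ge1$ with $e^{b(t_0-1)}(e^b-1)>2(B+1)$, so that $\Lambda(t_0)-\Lambda(t_0-1)>2(B+1)$. Put $y_*=y_p-t_0/a$. By concavity, eventually $H'\ge2(B+1)a$ on $(-\infty,y_*]$. The slope of $\log\phi(y-\theta)$ is at least $-Ba$ on $(-\infty,y_p]$. Hence
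\[
\int_{-\infty}^{y_*}\phi(y-\theta)e^{H(y)/2}dy\le\frac{\phi(y_*-\theta)}a,\qquad
c\ge\int_{y_*}^{y_*+1/a}\phi(y-\theta)e^{H(y)}dy\ge e^{H(y_*)-B}\,\frac{\phi(y_*-\theta)}a .
\]
It follows that $\E[e^{-H(Y)/2}]\le e^{B-H(y_*)}+e^{-H(y_*)/2}$, and $-H(y_*)\to\Lambda(t_0)\le e^{t_0}$. The second claim is Markov's inequality.

(ii) On $[y_p-(t+1)/a,\infty)$, concavity and $H\le0$ give $H'\le a\{\Lambda(t+2)+o(1)\}$. The slope of $\log\phi(y-\theta)$ there is at most $-a\{B-o(1)\}$. So $\pi_\theta(y)\le e^{\Lambda(t+2)-B+o(1)}\pi_\theta(y-1/a)$ for $y\ge y_p-t/a$. Integrate over $y$.
\end{proof}

\begin{lemma}\label{lem:unique}
Let $\nu$ be a finite signed measure on $[b,1]$, and let $\gamma<b$. If $\Lambda(t)=\int e^{ut}\nu(du)$ is $O(e^{\gamma t})$ as $t\to\infty$, then $\nu=0$.
\end{lemma}

\begin{proof}
The function $g(\zeta)=\int(\zeta-u)^{-1}\nu(du)$ is analytic off $[b,1]$. For ${\rm Re}\,\zeta>1$ it equals $\int_0^\infty e^{-\zeta t}\Lambda(t)\,dt$, which is analytic on ${\rm Re}\,\zeta>\gamma$. Thus $g$ extends to an entire function that vanishes at infinity, and so $g=0$. Expanding $g$ at infinity shows that every moment of $\nu$ is zero.
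\end{proof}

\section{Proofs of main results}

\begin{proof}[Proof of Theorem \ref{thm:oracle}]
Fix $y$, and let $\delta>0$ solve $H(y)-H(y-\delta)=1$. By concavity, $H(y)-H(y-u)$ is at most $u/\delta$ for $0\le u\le\delta$ and at least $u/\delta$ for $u\ge\delta$.

Given $Y=y$, the expected number of competitors in $(y-u,y)$ is at most $H(y)-H(y-u)$. So $\Pr(D_2<u\mid Y=y)\le u^2/(2\delta^2)$ for $u\le\delta$, and
\[
\E[1/D_2\mid Y=y]=\int_0^\infty\Pr(D_2<u\mid Y=y)\,u^{-2}\,du\le3/(2\delta).
\]
By Lemma \ref{lem:binom}(i), $t_*$ is at most its value for $m=2$. In view of (\ref{eq:width}), it suffices to show that
\begin{equation}\label{eq:orlow}
|\Cor_\alpha(y)|\ge\max\Big\{\frac16,\ \frac1{28\,\delta\,(1+|H(y)|)}\Big\}.
\end{equation}

Let $q(\theta)=1-\Pi(y\mid\theta)$, which increases from $0$ to $1$, and let $J=\{\theta:1/4\le q(\theta)\le3/4\}\subset\Cor_\alpha(y)$. The density $\pi_\theta$ is log-concave, so its hazard rate increases and its reversed hazard rate decreases. This has two consequences. First, $\sup\pi_\theta\le4\pi_\theta(y)$ for $\theta\in J$. Second,
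\[
q'(\theta)=q(1-q)\{\E[Y-y\mid Y>y]+\E[y-Y\mid Y\le y]\}\le q(1-q)\,\frac{q+(1-q)}{\pi_\theta(y)}\le\frac1{4\pi_\theta(y)} .
\]
Since $q$ increases by $1/2$ over $J$, we get $|J|\ge2\inf_{\theta\in J}\pi_\theta(y)$.

It remains to bound $\pi_\theta(y)$ from below for $\theta\in J$. At distance $u$ from its mode, $\pi_\theta$ is at most $e^{-u^2/2}\sup\pi_\theta$. So $\sup\pi_\theta\ge(2\pi)^{-1/2}$, which gives the first term in (\ref{eq:orlow}). For the second term there are two cases.

If $y-\theta\le1/(2\delta)$, then $\pi_\theta(y-u)/\pi_\theta(y)$ is at most $e^{1/2}$ for $0\le u\le\delta$, and at most $e^{-u/(2\delta)}$ for $u\ge\delta$. Hence $1/4\le1-q\le3\delta\pi_\theta(y)$, and $\pi_\theta(y)\ge1/(12\delta)$.

If $y-\theta>1/(2\delta)$, then
\[
\Pr(Y>y+u\mid Y>y)\le e^{|H(y)|}\,\frac{\bPhi(y+u-\theta)}{\bPhi(y-\theta)}\le e^{|H(y)|-u/(2\delta)} .
\]
For $u=2\delta(1+|H(y)|)$, the interval $(y,y+u]$ thus has probability at least $(1-e^{-1})/4>1/7$. Therefore $\pi_\theta(y)\ge\frac14\sup\pi_\theta\ge1/(28u)$.

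This proves (\ref{eq:orlow}). The last inequality of the theorem follows from Jensen's inequality and $\E[e^{-H(Y)}]=1/c$.
\end{proof}

For parts (a) and (c) of Theorem \ref{thm:phase}, take an arbitrary sequence $(\bs\eta,\theta)\in\Theta_p(v,A)$ with $v<1$, and define $y_p$ by $M_{\bs\eta}(y_p)=1$. It suffices to argue along a subsequence given by Lemma \ref{lem:edge}, for which $\nu$ is a probability measure. By (\ref{eq:bulk}), eventually $y_p\le\eta_{[1]}+a\le\mu+2a$. Also
\[
p^{-A}\le c\le\bPhi(\mu-\theta)+e^{H(\mu)}\le\bPhi(\mu-\theta)+\Phi(2)^{p/2},
\]
so eventually $\theta\ge\mu-\sqrt A\,a$. Lemma \ref{lem:tails}(i) therefore applies with $B=\sqrt A+2$, and gives
\begin{equation}\label{eq:tight}
\limsup\E|H(Y)|\le K(v,A),\qquad \{a(y_p-Y)\}_+=O_P(1).
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:phase}(a)]
We first show that $d(\bs\eta)=O_P(1)$ at the true $\bs\eta$. Given $Y=y$, the count $N(z)$ is a sum of independent indicators. Its mean $M^y(z)$ decreases continuously from $p$ to $0$. Conditioning $X_j$ on $X_j<y$ changes its law by $\bPhi(y-\eta_j)$ in total variation, so
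\[
\sup_z|M^y(z)-M_{\bs\eta}(z)|\le M_{\bs\eta}(y)\le|H(y)| .
\]
For $1\le i<p$ choose $z_i$ with $M^y(z_i)=i$. Bernstein's inequality gives
\[
\Pr\{|N(z_i)-i|>\sqrt{2ix}+x\mid Y=y\}\le2e^{-x}.
\]
Take $x=K\log(i+e)$ with $K\ge2$. Then $|N(z_i)-i|\le2Kr(i)$ for all $i$, except with probability $2\sum_{i\ge1}(i+e)^{-K}$, which tends to zero as $K\to\infty$. By monotonicity between the $z_i$, it follows that $\sup_z|N(z)-M^Y(z)|/r(M^Y(z))=O_P(1)$. Since $r(n)=o(n)$, the same holds with $r(N(z))$ in the denominator. Together with (\ref{eq:tight}), this gives $d(\bs\eta)=O_P(1)$.

The true $\bs\eta$ competes in (\ref{eq:crit}), so the minimized criterion is also $O_P(1)$. Thus there are constants $K$, $t$ and $v_1\in[v,1/3)$ such that, with probability as close to one as we wish,
\begin{equation}\label{eq:good}
d(\bs\eta)\le K,\qquad d(\hat{\bs\eta})\le K,\qquad v(\hat{\bs\eta})\le v_1,\qquad Y\ge y_p-t/a .
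\end{equation}
Let $\hat H$ and $\hat\Pi$ be computed from $\hat{\bs\eta}$. It suffices to show that, along every sequence of data sets satisfying (\ref{eq:good}),
\begin{equation}\label{eq:merge}
\sup_{\theta'\in\R}|\hat\Pi(Y\mid\theta')-\Pi(Y\mid\theta')|\to0 .
\end{equation}
Indeed, once this supremum is below $\epsilon/2$, we have $\Cor_{\alpha+\epsilon}\subset\hat C\subset\Cor_{\alpha-\epsilon}$.

Put $b_1=(1-v_1)/(1+v_1)>1/2$ and fix $\gamma\in(1/2,b_1)$. By (\ref{eq:good}), $|M_{\hat{\bs\eta}}-M_{\bs\eta}|\le2Kr(N)$ and $N\le M_{\bs\eta}+Kr(N)$. Hence, for a new constant $K$,
\[
|M_{\hat{\bs\eta}}(z)-M_{\bs\eta}(z)|\le K\{1+M_{\bs\eta}(z)\}^\gamma\quad\text{for all }z.
\]
In particular $M_{\hat{\bs\eta}}(y_p)$ is bounded. Passing to a further subsequence, Lemma \ref{lem:edge} gives a limit $\hat\Lambda$ with a measure $\hat\nu$ on $[b_1,1]$. Moreover $|\hat\Lambda(s)-\Lambda(s)|\le K(1+e^s)^\gamma$ for $s\ge0$. By Lemma \ref{lem:unique}, $\hat\nu=\nu$. So Lemma \ref{lem:tails} applies to both $H$ and $\hat H$, with the same $y_p$ and $\Lambda$.

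Fix $\epsilon>0$ and choose $B$ with $e^{\Lambda(t+2)-B}<\epsilon$. For $\theta'\le y_p-Ba$, Lemma \ref{lem:tails}(ii) shows that both terms in (\ref{eq:merge}) eventually exceed $1-\epsilon$.

For $\theta'\ge y_p-Ba$, Lemma \ref{lem:tails}(i) provides a $t'$ such that both laws eventually put mass less than $\epsilon$ below $y_p-t'/a$. The functions $-H(y_p-s/a)$ and $-\hat H(y_p-s/a)$ are nonnegative and increasing in $s$. They converge to the continuous function $\Lambda$, which vanishes at $-\infty$, so the convergence is uniform on $s\le t'$. The two laws, conditioned on $[y_p-t'/a,\infty)$, therefore have density ratio tending uniformly to one. Their total variation distance is at most $2\epsilon+o(1)$, and (\ref{eq:merge}) follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:phase}(b)]
Choose $u\in(1/2,1)$ with $u/(2-u)<v$, and put $L=ua$. Define $y_p$ by $p\bPhi(y_p)=1$, and let $y(t)=y_p+t/a$. For a fixed $\beta>0$, define $\omega$ by $p\omega\bPhi(y_p-L)=\beta$. Then $y_p\sim a$ and $\omega=p^{-u(2-u)+o(1)}$, and Mills' ratio gives
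\[
p\bPhi(y(t))\to e^{-t},\qquad p\omega\bPhi(y(t)-L)\to\beta e^{-(1-u)t}.
\]
Let $P$ be the selective law at $(\bs0,0)$, for which the selection probability is $c_P=1/(p+1)$. Let $Q$ be the selective law under random effects with $\theta=0$ and $G=(1-\omega)\delta_0+\omega\delta_L$. Write $F$ and $f$ for the competitors' distribution function and density under $G$. The selection probability satisfies $c_Q\ge\bPhi(y_p)F(y_p)^p\ge1/(Kp)$.

We first show that $Q$ is contiguous to $P$, by a truncated second moment as in Ingster (1997). We have $\limsup Q(Y>y(t))\le\limsup\bPhi(y(t))/c_Q\le Ke^{-t}$. Next,
\[
\int_{-\infty}^y\frac{f^2}{\phi}\le\Phi(y)+\omega^2e^{L^2}\Phi(y-2L),
\]
and $\Phi(y-2L)/\Phi(y)$ increases in $y$. Therefore
\[
\E_P\Big[\Big(\frac{dQ}{dP}\Big)^2;\,Y\le y(t)\Big]\le\frac{c_P^2}{c_Q^2}\exp\Big\{\frac{p\omega^2e^{L^2}\Phi(y(t)-2L)}{\Phi(y(t))}\Big\}.
\]
At $y=y(t)$ we have $2L-y\sim(2u-1)a>0$, so Mills' ratio gives
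\[
p\omega^2e^{L^2}\Phi(y-2L)\le\frac{\{p\omega\phi(y-L)\}^2}{p\phi(y)\,(2L-y)}=O(1),
\]
because $p\omega\phi(y-L)$ and $p\phi(y)$ are both of order $a$. By the Cauchy--Schwarz inequality, events whose $P$-probability tends to zero also have $Q$-probability tending to zero.

Now let $C$ reproduce the oracle at $(\bs0,0)$. At $\bs\eta=\bs0$ we have $\Pi(y\mid0)=\Phi(y)^{p+1}$, and $\Pi(y(t)\mid0)\to\exp(-e^{-t})$. Fix $t$ so that this limit exceeds $1-\alpha/4$. Then eventually $Y>y(t)$ implies $0\notin\Cor_{\alpha/2}(Y)$, where the oracle is the one for $\bs\eta=\bs0$. By contiguity,
\[
Q(0\in C)\le Q(Y\le y(t))+o(1).
\]
The density of $Y$ under $Q$ relative to $P$ is proportional to the increasing function $V=(F/\Phi)^p$, and $\log V(y(t))\to-\beta e^{-(1-u)t}$. So
\[
Q(Y\le y(t))\le\frac{V(y(t))}{V(y(t+1))\,P(Y>y(t+1))}\to\frac{\exp\{-\beta e^{-(1-u)t}(1-e^{-(1-u)})\}}{1-\exp(-e^{-t-1})},
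\]
which is arbitrarily small for large $\beta$.

Finally, $Q$ is a mixture of fixed-effects selective laws. The mixing measure has density $c(\bs\eta,0)/c_Q\le c_P/c_Q=O(1)$ with respect to $G^p$. Since $p\omega\to\infty$, with mixing probability tending to one at most $2p\omega$ of the means are nonzero. For such $\bs\eta$,
\[
v(\bs\eta)\le\frac{L^2}{2\log(1/\omega)}\to\frac u{2-u}<v,\qquad
c(\bs\eta,0)\ge\bPhi(y_p)\Phi(y_p)^p\Phi(y_p-L)^{2p\omega}\ge\frac1{Kp}.
\]
These points eventually lie in $\Theta_p(v,A)$. The infimum coverage is thus at most $Q(0\in C)+o(1)$, and letting $\beta\to\infty$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:phase}(c)]
The bound on the relative width follows from Theorem \ref{thm:oracle} and (\ref{eq:tight}). For the coverage, by Corollary \ref{cor:cover} it suffices to show that $\Delta_2\le1$ for large $p$. We use (\ref{eq:Delta2}).

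If $y\ge\eta_{[1]}$, then $h_{[1]}(y)\le\lambda(0)<1$. Suppose instead that $y<\eta_{[1]}$, and fix $\gamma\in(\sqrt v,1)$, so that eventually $\eta_{[1]}\le\mu+\gamma a$. Put
\[
h_*=\lambda(\mu-2-y)\ge\lambda(-\gamma a-2)\ge\phi(\gamma a+2)=p^{-\gamma^2+o(1)}.
\]
By (\ref{eq:bulk}), $\sum_{j\ge2}h_{[j]}(y)\ge(p/2-1)h_*$. Since $\lambda'<1$, we also have $h_{[1]}(y)\le h_*+\gamma a+2$. For large $p$ the second bound is smaller than the first, uniformly in $y$ and $\bs\eta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:phase}(d)]
Choose $\epsilon>0$ with $(1+3\epsilon)^2<v$ and $8\epsilon^2<A$. For $\mu\ge(1+\epsilon/2)a$ and $\ell\ge1$, let $P_{\mu,\ell}$ be the selective law at $\theta=\mu-\ell$ and $\bs\eta=(\mu+\ell,0,\ldots,0)$. Its density on $\{\bs x\prec y\}$ is
\[
J(\mu,\ell)^{-1}\,e^{-\ell(y-x_1)}\,\phi(y-\mu)\,\phi(x_1-\mu)\prod_{j>1}\phi(x_j),
\]
and the selection probability is $e^{-\ell^2}J(\mu,\ell)$. Integrating out $\bs x$, the density of $Y-\mu$ at $u$ is
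\[
J(\mu,\ell)^{-1}\,\phi(u)\,\Phi(\mu+u)^{p-1}\int_0^\infty e^{-\ell s}\phi(u-s)\,ds .
\]
The integral is at most $1/\ell$, and it is at least $e^{-1}\phi(2)/\ell$ for $|u|\le1$. Also $\Phi(\mu-1)^{p-1}\ge1/2$ for large $p$. Hence $c_1/\ell\le J(\mu,\ell)\le1/\ell$ for an absolute constant $c_1>0$, and the density of $Y-\mu$ is at most $\phi/c_1$. We can therefore fix $R$ such that
\begin{equation}\label{eq:conc}
P_{\mu,\ell}(|Y-\mu|>R)<\alpha/2\quad\text{for all such }\mu\text{ and }\ell .
\end{equation}

Take $\mu=(1+\epsilon)a$ and $\ell_0=\epsilon a$. For $\ell\in[\ell_0,2\ell_0]$, the spread is at most $(1+3\epsilon)^2$ and the selection probability is at least $p^{-8\epsilon^2-o(1)}$. So these points eventually lie in $\Theta_p(v,A)$. For an honest procedure, (\ref{eq:conc}) and $\alpha\le1/2$ then give
\[
P_{\mu,\ell}(\mu-\ell\in C,\ |Y-\mu|\le R)\ge1/5
\]
for large $p$. Moreover $dP_{\mu,\ell}/dP_{\mu,\ell_0}\le J(\mu,\ell_0)/J(\mu,\ell)\le2/c_1$. Integrating over $\ell$, we obtain, under $P_{\mu,\ell_0}$,
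\[
\E[\,|C|;\ |Y-\mu|\le R\,]\ge c_1\ell_0/10 .
\]

The oracle for $\eta_1=\mu+\ell_0$ tests the value $\theta'=\mu-\ell_0+2s$ using the law $P_{\mu+s,\ell_0-s}$. Applying (\ref{eq:conc}) with $s=\pm2R$ shows that $|\Cor_\alpha(y)|\le8R$ whenever $|y-\mu|\le R$. Thus $W(C)\ge c_1\epsilon a/(80R)$ at this point.

For the upper bound, consider $[Y-(\sqrt A+1)a,\ Y+z_\alpha]$. On $\Theta_p(v,A)$ it lies above $\theta$ with probability at most $p^A\bPhi((\sqrt A+1)a)\to0$. It lies below $\theta$ with probability at most $\alpha/2$, because $Y+z_\alpha\ge\theta_u$. So it is honest, and by (\ref{eq:orlow}) its relative width is $O(a)$.
\end{proof}

\end{document}
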